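\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\frs}{\mathfrak{s}}

\title{A short proof that exotic disks can survive many stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exotically knotted surfaces become smoothly isotopic once enough tubes are attached to them. Guth proved that for disks in the four-ball there is no bound on the number of tubes required. His argument, like its generalization by Guth--Hayden--Kang--Park, studies cabled disks through bordered Floer homology. We give a short proof that uses no bordered theory. Attaching one 2-handle splits a satellite disk into a piece that depends only on the companion and a piece that depends only on the pattern. The lower bound is then read off from a triangle in a genus one Heegaard diagram.
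\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the exotic behavior in dimension four disappears under stabilization. By a theorem of Wall \cite{Wall}, closed, simply connected smooth 4-manifolds that are homeomorphic become diffeomorphic after summing with enough copies of $S^2\times S^2$. Baykur and Sunukjian \cite{BS} proved a counterpart for knotted surfaces: homologous surfaces become isotopic after enough \emph{internal stabilizations}, each of which attaches a tube. Call two surfaces \emph{exotic} if they are isotopic topologically but not smoothly; all of our isotopies fix the boundary. For the exotic pairs examined in \cite{BS}, a single tube suffices.

Miller--Powell \cite{MP} and Juh\'asz--Zemke \cite{JZ} found pairs of disks in $B^4$ that need arbitrarily many tubes, but those pairs are not topologically isotopic. Guth \cite{Guth} showed that exotic disks can need as many, and Auckly \cite{Auckly} later found such surfaces in closed 4-manifolds. This paper gives a short proof of Guth's theorem.

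\begin{theorem}[Guth]\label{thm:main}
For every $p\geq 1$, some knot $J_p\subset S^3$ bounds exotic disks $D_p,D_p'\subset B^4$ that are still exotic when each is internally stabilized $p-1$ or fewer times.
\end{theorem}

\subsection{Stabilization distance}

A slice disk $D$ for $K$ determines a class $t_D$ in the $\F[U]$-module $\HFK^-(K)$, where $\F=\Z/2$. Juh\'asz and Zemke showed that if $D$ and $D'$ become isotopic after $k$ stabilizations, then $U^k$ annihilates $t_D+t_{D'}$. The same holds if their more flexible \emph{stabilization distance} $\mu(D,D')$ is at most $k$.

We follow Guth's plan, and we start from the same input: an exotic pair of disks, due to Hayden \cite{Hayden}, whose classes in $\HFKh$ differ \cite{DMS}. These disks become isotopic after one stabilization \cite{Guth}. The problem is to show that cabling them makes the $U$-torsion order of $t_D+t_{D'}$ arbitrarily large.

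\subsection{Cabled disks}

Guth solves this problem with bordered Floer homology \cite{LOT}. He proves a pairing formula for the maps of satellite concordances, computes a space of morphisms between type D structures, and tensors those morphisms with the $\mathcal A_\infty$-module of the cable. Guth, Hayden, Kang and Park \cite{GHKP}, again by bordered methods, extend the result to any two disks that $\HFKh$ distinguishes.

We replace this machinery by a cut-and-paste argument. Let $P$ be a pattern that is unknotted in $S^3$. Doing $+1$ surgery on the axis of the solid torus turns $P$ into a knot $Q\subset S^3$. This knot bounds a disk $\Delta$ in the trace $N$ of the surgery, a punctured $\mathbb{CP}^2$. For each $\SpinC$-structure $\frs$ on $N$, the disk $\Delta$ defines a class $\eta_\frs\in\HFK^-(Q)$.

\begin{theorem}\label{thm:split}
Let $K$ be a slice knot, and let $P$ and $\frs$ be as above. There are a free $\F[U]$-module $M$, a class $\omega_D\in M$ for each slice disk $D$ of $K$, and $\F[U]$-linear maps
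\[
\Phi\colon \HFK^-(P(K))\to \HFK^-(Q)\otimes_{\F[U]}M,\qquad \Psi\colon M\to\HFK^-(K),
\]
independent of $D$, such that
\[
\Phi(t_{P(D)})=\eta_\frs\otimes\omega_D\qquad\text{and}\qquad \Psi(\omega_D)=t_D .
\]
\end{theorem}

The class $\omega_D$ is the invariant of the homology ball obtained by $+1$ surgery along $D$. Because $M$ is free, the torsion order of $\eta_\frs$, which does not involve $K$, gives a lower bound for the stabilization distance. For cables this order can be seen in one picture, Figure~\ref{fig}.

\begin{theorem}\label{thm:cable}
Let $p\geq1$ and let $P$ be the $(p+2,1)$-cable pattern. If $D$ and $D'$ are slice disks for $K$ with different classes in $\HFKh(K)$, then $\mu(P(D),P(D'))\geq p$.
\end{theorem}

Theorem~\ref{thm:main} follows, for $\mu$ as well as for the number of tubes. The shortcut costs two strands: the bordered arguments get the same bound from the $(p,1)$-cable, and Guth also shows that the bound is exact for his examples. Theorem~\ref{thm:main} needs neither refinement, and we do not reprove them.

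The topological ingredients have precedents. Surgery along slice disks, and reducible surgeries on satellites, go back to Gordon \cite{Gor75,Gor83}. Surgery along disks is used to pass between disks and corks in \cite{Hayden,DMS,Kang}. Roberts \cite{Roberts} unlinked a pattern from its companion in a surgery trace in order to bound $\tau$ of satellite knots. Computing in the universal cover of a genus one diagram comes from \cite{OSknots}; see \cite{Chen} for its use with patterns.

\section{Preliminaries}

\subsection{Two ways to count stabilizations}

All surfaces are oriented. An internal stabilization is a surgery along an embedded 3-dimensional 1-handle that respects the orientation. Juh\'asz and Zemke allow a more general move. They choose a 4-ball meeting the surface in a boundary-parallel collection of disks, and replace those disks by any connected surface in the ball with the same boundary. The distance $\mu(D,D')$ is the least $k$ such that these moves, their inverses and isotopies lead from $D$ to $D'$ through connected surfaces of genus at most $k$. In particular, if $D$ and $D'$ become isotopic after $k$ internal stabilizations, then $\mu(D,D')\leq k$.

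\subsection{Satellite disks}\label{sec:sat}

Write
\[
B=D^2\times D^2,\qquad H=\partial D^2\times D^2,\qquad H'=D^2\times\partial D^2,\qquad \Sigma=H\cap H'.
\]
Let $P\subset\operatorname{int}H$ be a knot that is unknotted in $\partial B=H\cup H'$, and let $\Delta_0\subset B$ be a trivial disk with boundary $P$.

Identify $H$ with a neighborhood of $K\subset S^3$ using the Seifert framing, so that $P$ becomes the satellite $P(K)$. Given a slice disk $D$, extend this to an identification of $B$ with a tubular neighborhood of $D=D^2\times\{0\}$. The \emph{satellite disk} $P(D)$ is the image of $\Delta_0$. The exterior $E_D$ of $D$ satisfies
\[
B^4=B\cup_{H'}E_D,\qquad \partial E_D=(S^3\setminus\operatorname{int}H)\cup H'.
\]
Note that $\partial E_D$ does not depend on $D$. We call $D$ a \emph{$\Z$-disk} if $\pi_1(E_D)\cong\Z$.

\begin{lemma}\label{lem:top}
If $D$ and $D'$ are $\Z$-disks for $K$, then $P(D)$ and $P(D')$ are topologically isotopic. They remain so when each is internally stabilized the same number of times.
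\end{lemma}

\begin{proof}
The map $\pi_1(H')\to\pi_1(E_D)$ is an isomorphism, so van Kampen's theorem gives $\pi_1(B^4\setminus P(D))\cong\pi_1(B\setminus\Delta_0)\cong\Z$ (compare \cite[\S2.1]{GHKP}). The same holds for $D'$. Any two $\Z$-disks with the same boundary are ambiently topologically isotopic \cite[Theorem 1.2]{CP}.

By adding a collar to $B^4$, we may assume that the two disks agree on the collar and that the isotopy is the identity there. When the complement has cyclic fundamental group, every internal stabilization is isotopic to the standard local one, which does not change the group \cite{Boyle,BS}. So all of the tubes may be placed in the collar.
\end{proof}

\section{Floer-theoretic background}

\subsection{Invariants of disks}

Let $K$ be a knot with basepoints $w,z$ in an integer homology sphere $Y$. The differential of $\CFK^-(Y,K)$ counts holomorphic disks with $n_z=0$, weighted by $U^{n_w}$. Its homology is $\HFK^-(Y,K)$, and setting $U=0$ in the complex gives $\HFKh(Y,K)$. If $O$ is an unknot in $Y$, we may put $w$ and $z$ in the same region of a diagram. Hence
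\begin{equation}\label{eq:free}
\HFK^-(Y,O)\cong\widehat{\mathit{HF}}(Y)\otimes_\F\F[U]\quad\text{is a free $\F[U]$-module.}
\end{equation}

Suppose that $Y=\partial X$, that $\frs$ is a $\SpinC$-structure on $X$, and that $K$ bounds a disk $\Delta\subset X$. Decorating $\Delta$ with a single dividing arc, Zemke's link cobordism maps \cite{ZemTQFT} give a class $t(X,\Delta,\frs)\in\HFK^-(Y,K)$, which is natural under diffeomorphisms. We omit $\frs$ when $X$ is a homology ball, and set $t_D=t(B^4,D)$. A trivial disk in $B^4$ gives the generator of $\HFK^-(S^3,O)=\F[U]$. We use two formal properties of these classes.

\begin{fact}[Composition {\cite[Theorems A and B]{ZemTQFT}}]\label{fact:glue}
Let $Z$ be a cobordism between homology spheres, given by a 2-handle attached in $Y\setminus K$, and let $\frs$ be a $\SpinC$-structure on $Z$. There is an $\F[U]$-linear map $F_{Z,\frs}$ such that, for every disk $\Delta$ in a homology ball $X$ with $\partial(X,\Delta)=(Y,K)$,
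\[
F_{Z,\frs}\big(t(X,\Delta)\big)=t\big(X\cup Z,\ \Delta\cup(K\times I),\ \frs\big).
\]
Here $\frs$ also denotes the unique extension over $X\cup Z$.
\end{fact}

\begin{fact}[Sums {\cite[Proposition 5.1]{ZemSum}}]\label{fact:sum}
Let $\partial(X_i,\Delta_i)=(Y_i,K_i)$ for $i=1,2$, where $K_2$ is an unknot. There is an isomorphism
\[
G\colon\HFK^-(Y_1,K_1)\otimes_{\F[U]}\HFK^-(Y_2,K_2)\to\HFK^-(Y_1\#Y_2,K_1\#K_2),
\]
depending only on the boundary data, which sends $t(X_1,\Delta_1,\frs_1)\otimes t(X_2,\Delta_2,\frs_2)$ to the class of the boundary connected sum $(X_1,\Delta_1,\frs_1)\natural(X_2,\Delta_2,\frs_2)$.
\end{fact}

Indeed, the boundary connected sum is the disjoint union followed by a pair-of-pants cobordism, and the cited proposition says that this cobordism induces a homotopy equivalence from the tensor product of the complexes. There is no Tor term, by \eqref{eq:free}.

\subsection{The distance bound and the initial pair}

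\begin{fact}[{\cite[Theorem 1.1 and \S4]{JZ}}]\label{fact:JZ}
If $D$ and $D'$ are slice disks for $K$ with $\mu(D,D')\leq k$, then $U^k(t_D+t_{D'})=0$ in $\HFK^-(K)$.
\end{fact}

\begin{fact}[{\cite[\S2.1]{Hayden}, \cite[\S1.2 and Theorem 1.6]{DMS}}]\label{fact:J}
There is a knot $J$ bounding two $\Z$-disks whose classes in $\HFKh(J)$ are different.
\end{fact}

We need nothing else about $J$.

\subsection{2-handles in genus one}\label{sec:torus}

Let $\alpha,\beta,\gamma$ be simple closed curves of classes $(0,1)$, $(1,0)$, $(1,1)$ on the torus $\R^2/\Z^2$, with $\alpha\cap\beta=\{x\}$ and $\beta\cap\gamma=\{\theta\}$. Let $w$ and $z$ be joined by an arc $\delta$ that misses $\beta\cup\gamma$. Identify the torus with $\Sigma$ so that $\alpha$ bounds a disk in $H$ and $\beta$ bounds a disk in $H'$.

Since $\alpha\cup\beta$ has connected complement, $(\Sigma,\alpha,\beta,w,z)$ is a diagram for an unknot $P\subset\partial B$, and $x$ represents $t(B,\Delta_0)$. We push $P$ into $H$ by moving the arc $\delta$ across $\Sigma$. The triple $(\Sigma,\alpha,\beta,\gamma,w,z)$ describes a 2-handle attached along the core of $H'$ with slope $\gamma$. Equivalently, the handle is attached along $\gamma$ with the surface framing. This framing is $\pm1$, and its sign changes with the orientation of $\Sigma$.

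The map $F_{Z,\frs}$ of this handle counts holomorphic triangles representing $\frs$ with $n_z=0$, weighted by $U^{n_w}$ \cite{OStri,ZemTQFT}. Call a convex triangle in $\R^2$ \emph{empty} if it is bounded by lifts of $\alpha,\beta,\gamma$ and contains no lift of $w$ or $z$. It is \emph{positive} if its sides occur in the cyclic order that the triangle map counts.

\begin{lemma}\label{lem:tri}
If a positive empty triangle has vertices over $x$, $\theta$ and $y\in\alpha\cap\gamma$, and $\frs$ is its $\SpinC$-structure, then $y$ has coefficient $1$ in $F_{Z,\frs}(x)$.
\end{lemma}

\begin{proof}
The triangle contributes $1$, by the Riemann mapping theorem. Classes of triangles with the same vertices, the same $\SpinC$-structure and $n_z=0$ differ by doubly periodic domains \cite[Proposition 8.5]{OSclosed}. There are no nonzero ones, since each pair of curves describes $S^3$.
\end{proof}

\begin{exam}\label{ex:blow}
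In coordinates $(u,v)$, take the straight lines $\alpha=\{u=\frac12\}$, $\beta=\{v=0\}$ and $\gamma=\{v=u\}$. They cut the torus into a hexagon and two triangles, around each of which $\alpha,\beta,\gamma$ occur clockwise. With the orientation that makes these triangles positive, this is the standard blow-up diagram \cite{OStri}, and the framing is $-1$. Consequently,
\begin{equation}\label{eq:sign}
\text{for framing $+1$, positive triangles have $\alpha,\beta,\gamma$ in counterclockwise order.}
\end{equation}

Keep the framing $-1$, and let $\delta$ be a short arc crossing the $\alpha$-side of one triangle. Then $P$ is the core of $H$, and the handle is attached along a meridian of $P$. Call the resulting 4-manifold and disk $(N_-,\Delta_-)$. The other triangle is empty, and $\alpha\cap\gamma$ is a single point. So Lemma~\ref{lem:tri} gives a $\SpinC$-structure $\frs_-$ with
\[
t(N_-,\Delta_-,\frs_-)=1\in\HFK^-(S^3,O)=\F[U].
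\]
\end{exam}

\section{Maps associated to satellite disks}

In this section we prove Theorem~\ref{thm:split}. Let $\gamma\subset\Sigma$ be a curve of slope $+1$, so that it meets a meridian disk of each of $H$ and $H'$ once and has surface framing $+1$. The manifold $N$ of the introduction is $B$ with a 2-handle attached along $\gamma$. Moreover $\Delta=\Delta_0\cup(P\times I)$ and $\eta_\frs=t(N,\Delta,\frs)$.

Let $W_D$ be $E_D$ with a 2-handle attached along $\gamma\subset\partial E_D$, again with the surface framing. Since $\gamma$ generates $H_1(E_D)$, this is a homology ball. Its boundary is $Y=S^3_{+1}(K)$, by an identification that does not depend on $D$. Fix a disk in $Y$ with boundary $O$. Pushing it into $W_D$ gives a disk $\Delta_O$, and we set
\[
M=\HFK^-(Y,O),\qquad \omega_D=t(W_D,\Delta_O)\in M.
\]
The module $M$ is free by \eqref{eq:free}. Any two disks in $Y$ are ambiently isotopic, so we may move the fixed disk as convenient, provided that we do so independently of $D$.

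\subsection{The map $\Phi$}

\begin{lemma}\label{lem:Phi}
There is an $\F[U]$-linear map $\Phi$, independent of $D$, with $\Phi(t_{P(D)})=\eta_\frs\otimes\omega_D$.
\end{lemma}

\begin{proof}
Attach a 2-handle $h$ to $B^4$ along $\gamma\subset\Sigma\subset S^3$ with the surface framing. The attaching region misses $P(K)$, and the cobordism $Z$ defined by $h$ does not depend on $D$.

Write $h=D^2\times[-1,1]\times[-1,1]$, where the last coordinate of the attaching region is normal to $\Sigma$. Cut $h$ along the 3-dimensional handle $h_0=D^2\times[-1,1]\times\{0\}$. This gives two 2-handles, $h_-$ attached inside $H$ and $h_+$ attached outside $H$, and
\[
B^4\cup h=(B\cup h_-)\cup(E_D\cup h_+)=N\cup W_D .
\]
The two pieces meet in $H'\cup h_0$. This is a 3-ball, because $\gamma$ meets a meridian disk of $H'$ once. The disk $P(D)\cup(P(K)\times I)$ lies in the first piece, where it is $\Delta$. Push a finger of its boundary, inside $\partial(B^4\cup h)$, across the boundary of the 3-ball. We obtain
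\[
\big(B^4\cup Z,\ P(D)\cup(P(K)\times I)\big)\cong(N,\Delta)\,\natural\,(W_D,\Delta_O).
\]
On the boundary, this identification does not depend on $D$.

A $\SpinC$-structure on $Z$ or on $N$ is determined by the value of $c_1$ on the generator of $H_2$ given by the core of $h$. So $\frs$ corresponds to a structure on $Z$ that is independent of $D$. By Facts~\ref{fact:glue} and~\ref{fact:sum},
\[
F_{Z,\frs}(t_{P(D)})=G(\eta_\frs\otimes\omega_D).
\]
Set $\Phi=G^{-1}\circ F_{Z,\frs}$.
\end{proof}

\subsection{The map $\Psi$}

\begin{lemma}\label{lem:Psi}
There is an $\F[U]$-linear map $\Psi$, independent of $D$, with $\Psi(\omega_D)=t_D$.
\end{lemma}

\begin{proof}
The framed curve $\gamma$ is isotopic in $H'$ to the core of $H'$. Relative to the product framing, its framing is $+1$ when $H'$ is oriented as part of $\partial B$, and hence $-1$ when $H'$ is oriented as part of $\partial E_D$. Slide the core out of $H'$ to a meridian $m\subset S^3\setminus H$ of $K$. This isotopy takes place in $\partial E_D$ and is independent of $D$. Thus $W_D=E_D\cup h_m$, where $h_m$ is a $(-1)$-framed 2-handle attached along $m$, and $H'$ now lies in $Y=\partial W_D$.

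Glue $B$ back along $H'$. This attaches a 2-handle to $Y$, so it defines a cobordism $Z'$, independent of $D$, with $W_D\cup Z'=B^4\cup h_m$. Take $\Delta_O$ to be a parallel copy of $D$ just outside $B$. This is allowed, since such a copy is a meridian disk of $H'\subset Y$, slightly enlarged and pushed into $W_D$. Then
\[
\big(W_D\cup Z',\ \Delta_O\cup(O\times I)\big)\cong\big(B^4\cup h_m,\ D\cup(K\times I)\big)\cong(B^4,D)\,\natural\,(N_-,\Delta_-),
\]
with $(N_-,\Delta_-)$ as in Example~\ref{ex:blow}. Again the identifications of the boundaries do not depend on $D$.

Transfer $\frs_-$ to $Z'$ by matching the values of $c_1$ on the generator of $H_2$ that meets the surface positively. Facts~\ref{fact:glue} and~\ref{fact:sum} and Example~\ref{ex:blow} give
\[
F_{Z',\frs_-}(\omega_D)=G(t_D\otimes1).
\]
Set $\Psi=G^{-1}\circ F_{Z',\frs_-}$.
\end{proof}

Lemmas~\ref{lem:Phi} and~\ref{lem:Psi} prove Theorem~\ref{thm:split}.

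\section{A computation on the torus}

\begin{prop}\label{prop:model}
Let $p\geq1$ and let $P$ be the $(p+2,1)$-cable pattern. There are a $\SpinC$-structure $\frs$ on $N$ and an $\F[U]$-linear map $\varphi\colon\HFK^-(Q)\to\F[U]/(U^p)$ with $\varphi(\eta_\frs)=1$.
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.9cm,y=3.2cm]
\fill[black!10] (-0.0714,0.1786)--(-1.5,0)--(-0.3889,-0.1389)--cycle;
\fill[black!10] (-0.0714,0.1786)--(2.5,0.5)--(0.5,0.75)--cycle;
\fill[black!45] (-0.0714,0.1786)--(1.1667,0.3333)--(0.0833,0.3333)--cycle;
\draw[red,thick] (2.5,-0.5)--(-1.5,0)--(2.5,0.5)--(-1.5,1) node[above]{$\tilde\alpha$};
\draw[blue,thick] (-2.2,0.3333)--(3.2,0.3333) node[right]{$\tilde\beta$};
\draw[green!50!black,thick] (-0.75,-0.5)--(0.85,1.1) node[above]{$\tilde\gamma$};
\foreach \k in {-2,...,3}{
  \fill (\k,0) circle (1.8pt); \fill (\k,1) circle (1.8pt);
  \draw (\k,0.5) circle (1.8pt); \draw (\k,-0.5) circle (1.8pt);}
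\node[right] at (3.05,0) {$z$};
\node[right] at (3.05,0.5) {$w$};
\node at (-0.2,0.24) {$y$};
\node at (0,0.4) {$\theta$};
\node at (1.2,0.26) {$x$};
\node at (-0.58,0.01) {$R_z$};
\node at (0.65,0.59) {$R_w$};
\end{tikzpicture}
\caption{The case $p=2$, with one lift of each curve. Solid dots are lifts of $z$ and hollow dots are lifts of $w$. The dark triangle is empty and lies in $R_w$.}
\label{fig}
\end{figure}

\begin{proof}
\emph{The diagram.} In the $(u,v)$-plane, let $\tilde\alpha$ be the zigzag that joins, in order of height, the points
\[
\big(-\tfrac32,\ k\big)\quad\text{and}\quad\big(p+\tfrac12,\ k+\tfrac12\big),\qquad k\in\Z,
\]
with its corners slightly rounded. Let $\tilde\beta=\{v=\frac13\}$ and $\tilde\gamma=\{v=u+\frac14\}$; see Figure~\ref{fig}. As $\tilde\alpha$ is a periodic graph over the $v$-axis, it projects to a simple closed curve $\alpha\subset\R^2/\Z^2$ that meets $\beta$ once. Put $z=(0,0)$ and $w=(0,\frac12)$. The arc $\delta=\{0\}\times[\frac12,1]$ joins $w$ to $z$ and misses $\beta\cup\gamma$, so we are in the setting of Section~\ref{sec:torus}. Orient the torus so that the framing is $+1$.

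The segment from $(-1,0)$ to $(p+1,\frac12)$ joins $z$ to $w$ and misses $\alpha$. Together with $\delta$ it forms a simple closed curve of class $(p+2,1)$. So the pattern described by the diagram is $P$, and $(\Sigma,\alpha,\gamma,w,z)$ is a diagram for $Q$.

\emph{One triangle.} The three lifts meet in the strip $0<v<\frac12$ at the points
\[
x=\big(\tfrac{4p-1}{6},\tfrac13\big),\qquad \theta=\big(\tfrac1{12},\tfrac13\big),\qquad y\in\tilde\alpha\cap\tilde\gamma\ \text{ at height }\ \tfrac{5}{8p+12}<\tfrac13 .
\]
These are the vertices of a triangle, which is empty because the strip contains no basepoints. Its sides $\alpha,\beta,\gamma$ run counterclockwise, so it is positive by \eqref{eq:sign}. Let $\frs$ be its $\SpinC$-structure. By Lemma~\ref{lem:tri}, $\eta_\frs$ is represented by a cycle in which $y$ has coefficient $1$.

\emph{Two regions.} The curves $\tilde\alpha$ and $\tilde\gamma$ cross exactly once in each of the strips $-\frac12<v<0$, $0<v<\frac12$ and $\frac12<v<1$. These three crossings are the corners of two components of $\R^2\setminus(\tilde\alpha\cup\tilde\gamma)$, which occupy opposite quadrants at $y$. The lower component $R_z$ meets the line $v=0$ in $-\frac32<u<-\frac14$, so it contains a lift of $z$. The upper component $R_w$ meets the line $v=\frac12$ in $\frac14<u<p+\frac12$, so it contains $p$ lifts of $w$.

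Consider a holomorphic disk that contributes a multiple of $y$ to the differential of $\CFK^-(Q)$. Lift it to the plane so that it ends at our point $y$. Its boundary then lies on $\tilde\alpha\cup\tilde\gamma$. A disk ending at $y$ has the same type of corner there as a triangle with output $y$, and our triangle lies in $R_w$. Hence the multiplicities of the disk in $R_w$ and $R_z$ add up to one more than its multiplicities in the other two quadrants. All multiplicities are nonnegative, and the one in $R_z$ vanishes because $n_z=0$. So the disk covers $R_w$, and $n_w\geq p$.

Therefore the coefficient of $y$ in any boundary is divisible by $U^p$. Taking the coefficient of $y$ modulo $U^p$ defines $\varphi$ on homology, and $\varphi(\eta_\frs)=1$.
\end{proof}

\section{Lower bounds on the distance}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Take $\frs$ and $\varphi$ from Proposition~\ref{prop:model}, and $\Phi$ and $\Psi$ from Theorem~\ref{thm:split}. The class $t_D+t_{D'}$ has nonzero image in $\HFKh(K)$, so it is not divisible by $U$. It equals $\Psi(\omega_D+\omega_{D'})$, so $\omega_D+\omega_{D'}$ is not divisible by $U$ either. Since $M$ is free, there is a coordinate $\lambda\colon M\to\F[U]$ such that $\lambda(\omega_D+\omega_{D'})$ has constant term $1$. Then
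\[
(\varphi\otimes\lambda)\,\Phi\big(t_{P(D)}+t_{P(D')}\big)=\varphi(\eta_\frs)\cdot\lambda(\omega_D+\omega_{D'})
\]
is a unit in $\F[U]/(U^p)$. Hence $U^{p-1}(t_{P(D)}+t_{P(D')})\neq0$, and Fact~\ref{fact:JZ} gives $\mu(P(D),P(D'))\geq p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ and $D'$ be the $\Z$-disks for $J$ from Fact~\ref{fact:J}, and let $P$ be the $(p+2,1)$-cable pattern. Set $J_p=P(J)$, $D_p=P(D)$ and $D_p'=P(D')$. Stabilize each of these disks $k$ times, where $0\leq k\leq p-1$. The resulting surfaces are topologically isotopic by Lemma~\ref{lem:top}. They are not smoothly isotopic, because $\mu(D_p,D_p')\geq p>k$ by Theorem~\ref{thm:cable}.
\end{proof}

\begin{thebibliography}{GHKP23}

\bibitem[Auc26]{Auckly} D. Auckly, \emph{Smoothly knotted surfaces that remain distinct after many internal stabilizations}, Adv. Math. \textbf{502} (2026), 111151.

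\bibitem[Boy88]{Boyle} J. Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem[BS16]{BS} R. \.I. Baykur and N. Sunukjian, \emph{Knotted surfaces in 4-manifolds and stabilizations}, J. Topol. \textbf{9} (2016), 215--231.

\bibitem[Che19]{Chen} W. Chen, \emph{Knot Floer homology of satellite knots with $(1,1)$-patterns}, arXiv:1912.07914.

\bibitem[CP21]{CP} A. Conway and M. Powell, \emph{Characterisation of homotopy ribbon discs}, Adv. Math. \textbf{391} (2021), 107960.

\bibitem[DMS23]{DMS} I. Dai, A. Mallick and M. Stoffregen, \emph{Equivariant knots and knot Floer homology}, J. Topol. \textbf{16} (2023); arXiv:2201.01875.

\bibitem[GHKP23]{GHKP} G. Guth, K. Hayden, S. Kang and J. Park, \emph{Doubled disks and satellite surfaces}, arXiv:2310.19713.

\bibitem[Gor75]{Gor75} C. McA. Gordon, \emph{Knots, homology spheres, and contractible 4-manifolds}, Topology \textbf{14} (1975), 151--172.

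\bibitem[Gor83]{Gor83} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. \textbf{275} (1983), 687--708.

\bibitem[Gut22]{Guth} G. Guth, \emph{For exotic surfaces with boundary, one stabilization is not enough}, arXiv:2207.11847.

\bibitem[Hay21]{Hayden} K. Hayden, \emph{Corks, covers, and complex curves}, preprint, 2021.

\bibitem[JZ24]{JZ} A. Juh\'asz and I. Zemke, \emph{Stabilization distance bounds from link Floer homology}, J. Topol. \textbf{17} (2024); arXiv:1810.09158.

\bibitem[Kan22]{Kang} S. Kang, \emph{One stabilization is not enough for contractible 4-manifolds}, arXiv:2210.07510.

\bibitem[LOT18]{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[MP19]{MP} A. N. Miller and M. Powell, \emph{Stabilization distance between surfaces}, Enseign. Math. \textbf{65} (2019), 397--440.

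\bibitem[OS04a]{OSknots} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS04b]{OSclosed} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem[OS06]{OStri} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[Rob09]{Roberts} L. P. Roberts, \emph{Some bounds for the knot Floer $\tau$-invariant of satellite knots}, arXiv:0912.4296.

\bibitem[Wal64]{Wall} C. T. C. Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\bibitem[Zem19a]{ZemSum} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. \textbf{119} (2019), 214--265.

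\bibitem[Zem19b]{ZemTQFT} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. \textbf{12} (2019), 94--220.

\end{thebibliography}

\end{document}
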